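\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\loss}{\mathrm{loss}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tx}{\tilde x}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\textbf{Sublogarithmic Online Packet Routing on Lines}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Packets with arbitrary sources and destinations are injected online into a directed line of $n$ nodes, with buffers of size $B$ and links of capacity $c$. The task is to deliver as many of them as possible. The best known competitive ratio has been $O(\log n)$, for deterministic and randomized algorithms alike. We give a randomized preemptive algorithm with ratio $O(\log n/\log\log\log n)$ whenever $B=\Theta(c)$, and in particular for constant-size buffers and constant-capacity links. We also prove two lower bounds in this regime, both valid against randomization. Every nonpreemptive algorithm has ratio $\Omega(\log n)$, so our use of preemption is necessary. Every algorithm has ratio $\Omega(\log n/\log\log n)$, even if all packets share one destination.
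\end{abstract}

\paragraph{Keywords.} Online Algorithms, Packet Routing, Bounded Buffers, Preemption, Lower Bounds

\section{Introduction}

A network with finite buffers must sometimes drop packets, and it must choose them without knowing the future traffic. The competitive throughput model of Aiello et al.~\cite{AKOR} measures the cost of this ignorance. An adversary injects packets over time, and the algorithm forwards, stores or drops each packet in each step. The number of delivered packets is compared with that of the best offline schedule.

Even the directed line is not well understood. Even, Medina and Patt-Shamir~\cite{EMP} gave a deterministic nonpreemptive $O(\log n)$-competitive algorithm for $5\le B,c\le O(\log n)$, matching the best randomized bound~\cite{EM}. They asked to narrow the gap between this ratio and the trivial lower bound, and observed that the reduction to online path packing stands in the way of an $o(\log n)$ ratio. We narrow the gap from both sides.

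\begin{table}[h]
\centering\small
\begin{tabular}{|c|c|l|l|}
\hline
Ref. & Comp.\ ratio & Algorithms & Range of $B,c$\\
\hline\hline
\cite{AKK} & $O(\log^3 n)$ & randomized & $B\ge2$, $c=1$\\
\cite{AZ} & $O(\log^2 n)$ & randomized & $B\ge2$, $c=1$\\
\cite{EM} & $O(\log n)$ & randomized, nonpreemptive & $B\le\log n$, $c\ge1$\\
\cite{EM} & $O(\log n)$ & deterministic, nonpreemptive & $B,c\ge\log n$, $B/c=n^{O(1)}$\\
\cite{EMP} & $O(\log n)$ & deterministic, nonpreemptive & $B,c\in[5,O(\log n)]$\\
\hline
Theorem~\ref{thm:main} & $O(\log n/\log\log\log n)$ & randomized, preemptive & $B=\Theta(c)$\\
Theorem~\ref{thm:nonpre} & $\Omega(\log n)$ & all nonpreemptive & $B=\Theta(c)$\\
Theorem~\ref{thm:lower} & $\Omega(\log n/\log\log n)$ & all & $B=\Theta(c)$\\
\hline
\end{tabular}
\caption{\it Centralized online packet routing on the directed line.}
\end{table}

\subsection{Our Results}

Let $\omega=\max\{B/c,c/B\}$. Our main result is the following.

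\begin{theorem}\label{thm:main}
For all $B,c\ge1$ there is a randomized online algorithm for the $n$-node directed line with competitive ratio $O(\omega\cdot\log n/\log\log\log n)$.
\end{theorem}

The algorithm drops packets that are already on their way. It has to do so, and the remaining room for improvement is small.

\begin{theorem}\label{thm:nonpre}
If $\omega=O(1)$, then every randomized nonpreemptive algorithm has competitive ratio $\Omega(\log n)$.
\end{theorem}

\begin{theorem}\label{thm:lower}
If $\omega=O(1)$, then every randomized algorithm has competitive ratio $\Omega(\log n/\log\log n)$, even when all packets have the same destination.
\end{theorem}

Thus, for $B=\Theta(c)$, the algorithm of~\cite{EMP} is optimal among nonpreemptive algorithms, but not among all algorithms. Theorem~\ref{thm:main} has three limitations. The algorithm is randomized, it gains nothing if $B$ and $c$ are far apart, and it is not efficient, since it solves a linear program of exponential size.

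\subsection{Overview of Techniques}

The space-time grid, the tiling, and the routing inside a tile are adapted from~\cite{EM,EMP}. They reduce the problem to a fractional one. What we replace is the online path packing algorithm of~\cite{AAP}.

\emph{Prices.} By the minimax theorem we may assume that the input distribution is known. By LP duality we may replace capacities with random prices that are revealed over time. Each packet then travels on its own, and it may give up. We must show that the packets earn a lot unless the prices are large in total.

\emph{Promising requests.} We smooth the prices at the scale of each packet's length. A packet is promising if it can still make a profit after the smoothing. Collecting this profit requires spreading the packets away from their sources. Spreading by successive doubling costs a factor of $\log n$. We spread by a factor of $\log^{\Omega(1)}n$ at a time, and let each scale push against the combined motion of the larger ones. Admission uses exponential prices in the manner of~\cite{AAP}.

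\emph{Blocked requests.} A potential that decreases under smoothing shows that, at most scales, the prices locally resemble the gradient of a function of one linear coordinate. If this coordinate is not time, then the prices are predictable and clairvoyance does not help. If it is time, then routing becomes interval scheduling, where preemptive greedy is optimal~\cite{FN}. Telescoping an energy over scales to obtain flatness is a familiar device in analysis~\cite{Jones,AS}.

\subsection{Previous Work}

\emph{Online algorithms.} Greedy policies have ratio $\Omega(\sqrt n)$ on the line~\cite{AKOR}. Polylogarithmic ratios were obtained in~\cite{AKK,AZ,EM,EMP}. For a single destination, Azar and Zachut~\cite{AZ} gave a deterministic $O(\log n)$-competitive algorithm.

\emph{Offline algorithms.} Even, Medina and Ros\'en~\cite{EMR} gave a constant approximation for $B=\Theta(c)$. We borrow their way of shortening paths.

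\emph{Lower bounds.} An $\Omega(n)$ bound holds for deterministic algorithms with $B=1$ in a more restrictive node model~\cite{AKK,AZ}. We know of no earlier superconstant bound for general algorithms in the present model. Theorem~\ref{thm:nonpre} transfers the nested-interval argument of call control~\cite{AAP,ABFR} to the time axis. Theorem~\ref{thm:lower} uses nested bursts, as does Rosenbaum's lower bound on the buffer space needed to avoid all drops~\cite{Ros}. The trade-off between density and speed behind Theorem~\ref{thm:lower} and Lemma~\ref{lem:spread} was suggested by gradient clock synchronization~\cite{FL,LLW}.

\paragraph{Organization.} Section~\ref{sec:model} defines the problem and Section~\ref{sec:first} introduces its fractional version. The algorithm is given in Section~\ref{sec:alg} and analyzed in Section~\ref{sec:analysis}. Section~\ref{sec:lower} contains the lower bounds.

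\section{Model and Problem Statement}\label{sec:model}

We use the model of~\cite{EMP}. The nodes are $0,\dots,n-1$, with a link from each node to the next. A request $(a,b,t)$ is a packet that appears at node $a$ at time $t$ and has destination $b>a$. Its \emph{length} is $b-a$. In each step, each packet is forwarded, stored or dropped. A node may forward at most $c$ packets and store at most $B$ packets per step. A packet leaves the network when it reaches its destination.

An online algorithm is centralized and learns each request when it appears. It is \emph{nonpreemptive} if it drops packets only at the moment they appear. It is $\alpha$-competitive if, on every fixed input, the expected number of packets it delivers is at least a $1/\alpha$ fraction of the offline optimum.

Logarithms are binary and $n$ is large. Throughout,
\[
\rho=\frac{\log n}{\log\log\log n},\qquad K=\lceil(\log n)^{1/30}\rceil,\qquad R=\lceil(\log\log n)^{1/4}\rceil .
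\]
Constants hidden in $O(\cdot)$ are absolute in Sections~\ref{sec:first}--\ref{sec:analysis}.

\section{First Steps}\label{sec:first}

\subsection{The Space-Time Grid}

Draw node $y$ at time $t$ as the point $(t-y,y)$. Storing a packet is a step east and forwarding it is a step north. A request asks for a path from its origin to the row of its destination.

Our algorithm uses only $\min\{B,c\}$ units of each edge. An optimal schedule, scaled by $1/\omega$, is a fractional routing under these capacities. So until Section~\ref{sec:lower} we assume $B=c$, and we prove ratio $O(\rho)$ against the optimal \emph{fractional} routing. It is convenient to let a delivered packet keep moving as a dummy.

\subsection{Routing Inside a Tile}

Given an integer $q$, partition the grid into $4q\times4q$ \emph{tiles}, with a uniformly random offset. Cut each tile after its first $q$ rows and after its first $q$ columns. This gives four \emph{blocks}, named SW, NW, SE and NE. A request originates in an SW block with probability $1/16$. All other requests will be rejected, and no packet will enter an SW block from outside.

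\emph{Initial routing} takes place in the SW block. At each vertex, consider the new packets and those arriving from the south, and send north the $c$ of them with the nearest destinations. Then consider the rest of them together with those arriving from the west, and send east the $c$ with the nearest destinations. Drop the others. The packets that leave the block, at most $qc$ on each side, are \emph{extracted}. The next lemma is a version, for every destination threshold, of the square-root bound in the appendix of~\cite{EMP}.

\begin{lemma}\label{lem:init}
Apply initial routing to requests of length more than $q/2$, and fix a row $b$. Let $m_b$ be the amount that a fractional routing delivers from those requests in the block whose destination is at most $b$. Let $E_b$ be the number of extracted packets with destination at most $b$. Then $m_b\le8\sqrt q\,E_b$.
\end{lemma}
\begin{proof}
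Packets with destination at most $b$ have priority, so we may ignore all others. The number of packets then never decreases along a row or a column. Suppose that $i$ columns and $j$ rows carry $c$ packets out of the block, so that $E_b\ge c(i+j)$. Drops occur only at the $ij$ crossings of these lines, and a vertex drops no more packets than originate in it. A fractional routing serves at most $2c$ from one vertex. Hence $m_b\le E_b+2cij\le E_b+E_b^2/(2c)$. This suffices if $E_b\le c\sqrt q$.

Otherwise, cover the block by four squares of side $\lceil q/2\rceil$. Every path leaves the square it starts in, so $m_b\le8cq\le8\sqrt q\,E_b$.
\end{proof}

The other blocks use \emph{crossbar routing}~\cite{EMP}. Each packet entering the block wants to leave it either to the north or to the east. At each vertex, an outgoing edge goes first to the packets that want its direction, with priority to those already moving in that direction. All other packets continue straight. At most $2c$ packets enter a vertex, so the capacities are respected.

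\begin{lemma}\label{lem:cross}
If the number of packets that want a side is at most the capacity of that side, then they all leave through it.
\end{lemma}
\begin{proof}
Suppose a packet wants north and leaves to the east. In every column it was refused in favor of $c$ packets that want north and stay in that column. So the demand for the north side exceeds its capacity. The other case is symmetric.
\end{proof}

\subsection{Fractional Routing in the Sketch Graph}

Contract each tile to a vertex. Name the tile in tile column $i$ and tile row $y$ by $z=(y,t)$, where $t=i+y$ is its \emph{sketch time}. The \emph{sketch graph} has vertex set $\mathbb Z^2$. The east and north neighbors of $z$ are $z+e_0$ and $z+e_1$, where $e_0=(0,1)$ and $e_1=(1,1)$.

A \emph{sketch instance} has at most $2qc$ requests at each vertex of $[0,n)^2$. A request $p$ has an origin $z_p=(y_p,t_p)$ and is revealed at time $t_p$. It has a destination row $b_p$ and a length $\ell_p=b_p-y_p\in[K^{11},n]$.

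A \emph{fractional online algorithm with capacity $U$} treats each request as a unit of flow. At each time $t<n$ it splits the flow of each request at each vertex into three parts: east, north and dropped. At most $U$ units in total may leave a vertex along its edges. The \emph{gain} is the amount that reaches its destination row or is still present at time $n$.

A \emph{$\kappa$-packing} gives weights to paths from the origins of requests to their destination rows. Each request has total weight at most $1$, and the paths leaving any vertex have total weight at most $\kappa$. Let $\opt_\kappa$ be the largest total weight of a $\kappa$-packing.

\begin{theorem}\label{thm:frac}
For every integer $\kappa\ge1$ and every $U>0$, there is a fractional online algorithm with capacity $U$ whose gain on every sketch instance is $\Omega\bigl(\opt_\kappa/(R+\rho\kappa/U)\bigr)$.
\end{theorem}

\section{The Packet Routing Algorithm}\label{sec:alg}

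Let $q_0$ be a perfect square between $4\log n$ and $16\log n$. A request is \emph{near} if its length is at most $4q_0K^{11}$, and \emph{far} otherwise. A fair coin decides which kind is served. In both cases we use initial routing in SW blocks and crossbar routing elsewhere. All packets in an NW block want east, and all packets in an SE block want north. So every packet passes through the NE block, where the routing decision is made.

\paragraph{Near requests.} Choose $q$ uniformly among the $O(\log\log n)$ powers of two below $8q_0K^{11}$. Serve only near requests with length in $(q/2,q]$. In the NE block every packet wants north. Every extracted packet is then delivered inside its own tile.

\paragraph{Far requests.} Set $q=q_0$, $\kappa=c\sqrt q$ and $U=qc/4$. Partition sketch time into windows of length $n$. Serve only the even windows or only the odd ones, at random. In each served window proceed as follows.
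\begin{enumerate}
\item Each extracted packet becomes a sketch request at its tile. Its destination is the tile row just above the one containing its true destination. Feed these requests to the algorithm of Theorem~\ref{thm:frac}.
\item Each packet independently follows its own flow. At each tile it chooses east, north or drop, with probabilities proportional to the flow. After the window ends, it always chooses north.
\item If more than $2qc$ packets choose to leave a tile, drop all of them. Drops are carried out on entry to the NE block.
\end{enumerate}

This can be done online. All tiles with the same sketch time have their corners at the same real time $t$. Their SW blocks end at time $t+2q-2$, and their NE blocks begin at time $t+2q$. Packets of one window are delivered before the next served window begins.

Detailed routing never fails. An NW or SE block receives at most $qc$ extracted packets and at most $2qc$ packets from the neighboring tile. At most $2qc$ packets leave an NE block. In each case the wanted side has capacity $3qc$, so Lemma~\ref{lem:cross} applies.

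\section{Analysis of the Competitive Ratio}\label{sec:analysis}

Most of this section proves Theorem~\ref{thm:frac}. Section~\ref{sec:prices} reduces it to an inequality about prices. Section~\ref{sec:smooth} divides the requests into promising and blocked ones, which are treated in Sections~\ref{sec:prom} and~\ref{sec:blocked}. Section~\ref{sec:together} combines the bounds and derives Theorem~\ref{thm:main}.

\subsection{From Capacities to Prices}\label{sec:prices}

Fix a probability distribution on the finite set of sketch instances. Let $\E_t$ denote expectation conditioned on the requests revealed up to time $t$. A random function $f$ on $\mathbb Z^2$ is \emph{adapted} if $f(y,t)$ is determined by these requests. For $z=(y,t)$ put
\[
\nabla_if(z)=\E_tf(z+e_i)-f(z),\qquad \nabla f=(\nabla_0f,\nabla_1f),\qquad \partial f(z)=f(y+1,t)-f(y,t).
\]
Suppose that $f$ and $x$ are adapted and $\nabla_0f,\nabla_1f\le x$. Consider a walk from $z$ that chooses its steps online, possibly using private coins, and stops at $z'$ after a bounded number of steps. Its \emph{cost} is the sum of $x$ over the vertices it leaves. Optional stopping gives
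\begin{equation}\label{eq:walk}
f(z)\ \ge\ \E_t[f(z')-\text{cost}].
\end{equation}

A \emph{price function} is an adapted $x\ge0$ with finite support. Let $X=\E\sum_zx(z)$. Define $w_b(y,t)=1$ if $y\ge b$ or $t\ge n$, and otherwise
\[
w_b(z)=\max\Bigl\{0,\ \max_{i}\E_tw_b(z+e_i)-x(z)\Bigr\}.
\]
This is the best expected profit of a single packet that pays the prices, earns $1$ on success, and may give up. We have $0\le w_b\le1$ and $\nabla_iw_b\le x$. Put $V=\E\sum_pw_{b_p}(z_p)$.

\begin{lemma}\label{lem:dual}
For every distribution and every price function, $\E[\opt_\kappa]=O(R\,V+\kappa\rho X)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:frac} from Lemma~\ref{lem:dual}]
Fractional online algorithms form a polytope, with flow variables indexed by input prefixes. The gain on each instance is linear on this polytope. Fix a distribution and dualize the capacity constraints, of which there is one per vertex and input prefix. The multipliers, divided by the probabilities of their prefixes, form a price function. The remaining problem decomposes over the requests. So by LP duality the best expected gain is $\min_x(V+UX)$. By Lemma~\ref{lem:dual} this is $\Omega\bigl(\E[\opt_\kappa]/(R+\rho\kappa/U)\bigr)$. This holds for every distribution, so the minimax theorem gives one algorithm that achieves the bound on every instance.
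\end{proof}

From now on fix the distribution and the prices, and for each instance fix an optimal $\kappa$-packing. Write $\mu(\cdot)$ for the weight that it gives to a set of requests. The packing need not be adapted. We use the following bound repeatedly:
\begin{equation}\label{eq:sparse}
\mu\bigl(\text{requests of length at least $s$ that originate in a given $s\times s$ square}\bigr)\le2\kappa s.
\end{equation}
Indeed, at the last time step of the square all their paths are still under way, within $2s$ rows.

\subsection{Smoothing the Prices}\label{sec:smooth}

Let $s_j=K^j$ and $D_j=[3s_j,4s_j)\times[7s_j,8s_j)$. Define the averaging operator
\[
A_jf(z)=s_j^{-2}\sum_{u\in D_j}\E_tf(z+u).
\]
The operators $A_j,\nabla_0,\nabla_1,\partial$ all commute, and $A_j$ preserves $\E\sum_zf(z)$. If $f$ takes values in $[0,1]$, then the first differences $\nabla_iA_jf$ and $\partial A_jf$ have absolute value at most $2/s_j$. Consequently, all second differences of $A_jA_jf$ are $O(1/s_j^2)$.

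For $g\in\mathbb R^2$ with Euclidean norm $|g|$, let $N(g)=\max\{0,\,g_0+g_1+|g|\}$. This is the maximum of $\ip g\xi$ over $\xi=0$ and the unit disc centered at $(1,1)$. So $N$ is convex, and $\max\{g_0,g_1\}\le N(g)\le4\max\{0,g_0,g_1\}$. Define
\[
v^k_b=A_k\cdots A_0w_b,\qquad x^k=\max_bN(\nabla v_b^k),\qquad \Psi_k=\E\sum_zx^k(z).
\]
Then $\nabla_iv^k_b\le x^k\le8/s_k$. By convexity $x^0\le4A_0x$ and $x^{k+1}\le A_{k+1}x^k$, and therefore
\begin{equation}\label{eq:psi}
4X\ge\Psi_0\ge\Psi_1\ge\cdots\ge0.
\end{equation}

The \emph{level} of a request $p$ is $k=\lfloor\log_K\ell_p\rfloor$. It lies between $11$ and $L=\lfloor\log_Kn\rfloor$. Put
\[
W_p=A_kv^k_{b_p}(z_p),\qquad \delta=\frac1{4(R+1)}.
\]
The request is \emph{promising} if $W_p>\delta$, and \emph{blocked} otherwise. This is known at time $t_p$.

\subsection{Promising Requests}\label{sec:prom}

We select promising requests online and move each selected one to a random vertex at which its expected profit is $W_p$.

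\paragraph{Selection.} Let $m=\lceil\sqrt{\log L}\rceil$, and divide the levels $0,1,2,\dots$ into consecutive runs of $m$ levels. A request of level $k$ \emph{belongs} to the following \emph{segments}. Every run contained in $[0,k)$ is a \emph{shared} segment, common to all requests whose level lies above it. The remaining levels up to and including $k$ form a \emph{private} segment, to which only the requests of level $k$ belong.

Let $\mathrm{Box}_j(p)$ consist of the vertices within distance $60s_j$ of $z_p$ in both coordinates. When a promising request $p$ arrives, it gets a \emph{color} in each of its segments $\beta$. The color is the least $i\ge0$ with this property: for every $j\in\beta$, fewer than $\kappa s_j$ previously selected requests originate in $\mathrm{Box}_j(p)$, belong to $\beta$, and have color at least $i$ in $\beta$. We select $p$ if its private color is $0$ and its shared colors $i_\beta$ satisfy
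\[
\sum_\beta(2^{i_\beta}-1)<L.
\]
Let $\cS$ be the set of selected requests. Their colors are at most $\log L$.

For $z=(y,t)$, let $\cS_j(z)$ be the set of $p\in\cS$ of level at least $j$ with $|y-y_p|\le30s_j$ and $s_{j-1}<t-t_p\le30s_j$. Here $s_{-1}$ is read as $-1$. We call $t-t_p$ the \emph{age} of $p$.

\begin{lemma}\label{lem:select}
On every instance, $\mu(\text{promising requests})=O(|\cS|)$. Moreover, there are constants $a_1=O(\kappa\log L)$ and $a_2=O(\kappa Lm)$ such that for all $z$ and $j$,
\[
|\cS_j(z)|/s_j\le a_1\qquad\text{and}\qquad\sum_j|\cS_j(z)|/s_j\le a_2.
\]
\end{lemma}
\begin{proof}
Let $n_{\beta,i}$ be the number of selected requests with color at least $i$ in $\beta$. We claim that for $i\ge1$, the promising requests with color at least $i$ in $\beta$ have weight $O(n_{\beta,i-1})$. Each such request $p$ has a box $\mathrm{Box}_j(p)$, with $j\in\beta$, that contains $\kappa s_j$ of the requests counted by $n_{\beta,i-1}$. Choose a maximal disjoint family of these boxes greedily, largest first. Every such $p$ then originates within distance $120s_j$ of the center of a chosen box of some level $j$. All requests that belong to $\beta$ have length at least $s_j$. By~\eqref{eq:sparse}, those near one chosen box have weight $O(\kappa s_j)$. This proves the claim.

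Hence the requests rejected for their private color have weight $O(|\cS|)$. The other rejected requests have weight at most
\[
\frac1L\sum_{\beta\text{ shared}}\ \sum_{i\ge1}2^{i-1}\,O(n_{\beta,i-1})
=O\Bigl(\frac1L\sum_{p\in\cS}\sum_{\beta}2^{i_\beta(p)}\Bigr)=O(|\cS|).
\]
Also $\mu(\cS)\le|\cS|$, so the first statement follows.

Now fix $z$ and a segment $\beta$. For each $j\in\beta$, list the members of $\cS_j(z)$ that belong to $\beta$ in order of selection, and cut the list into batches of size $\kappa s_j$. Consider the complete batches for all $j\in\beta$ of one parity. Since $30s_{j-2}\le s_{j-1}$, batches of higher levels are older, so these batches are linearly ordered in time. A batch of level $j$ lies in $\mathrm{Box}_j(p)$ for every $p$ in a later batch. By induction, all colors in the $r$th batch are at least $r-1$. So for each parity there are at most $1+\log L$ complete batches if $\beta$ is shared, and at most one if it is private.

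Thus a shared segment contributes $O(\kappa(m+\log L))$ to the sum over $j$, and a private one contributes $O(\kappa m)$. There are at most $L/m$ shared and $L+1$ private segments, which gives $a_2$. A single level lies in one shared and at most $m$ private segments, which gives $a_1$.
\end{proof}

\paragraph{Spreading.} The \emph{target} of a selected request $p$ of level $k$ is $z_p+u_0+\dots+u_k+u'$. Here $u_j$ is uniform in $D_j$ and $u'$ is uniform in $D_k$, all independent. By definition, $W_p=\E_{t_p}w_{b_p}(\text{target})$.

\begin{lemma}\label{lem:spread}
There are online randomized walks that take every selected request to its target such that, on every instance, the expected number of walks leaving any vertex is $O(a_2+Ka_1)$.
\end{lemma}
\begin{proof}
We define a virtual fluid of bounded density and let the packets drift with it. The point is that the fluid can be rearranged much faster than any packet can move.

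\emph{Charges.} Let $p\in\cS$ have level $k$. For $j\le k$, \emph{phase $j$} of $p$ consists of the $s_j$ steps starting at time $(\lfloor t_p/s_j\rfloor+2)s_j$. During phase $j$ the age of $p$ is in $(s_j,3s_j)$, so the phases are disjoint.

Let $I_0=\{y_p\}$. For $1\le j\le k$, take the interval of rows $[is_j,(i+1)s_j)$ that contains $y_p$ and shift it by $2s_j$, either up or down, to obtain $I_j$. The direction is chosen at the start of phase $j-1$, by a rule given below. The interval $I_j$ lies within $3s_j$ of $y_p$, and entirely above or below $I_{j-1}$.

At time $t_p$ we place a unit \emph{charge} on $I_0$. In each step of phase $j<k$, an amount $1/s_j$ of it is moved from $I_j$ to $I_{j+1}$. In each step of phase $k$, an amount $1/s_k$ is removed from $I_k$. The charge on each interval is always uniform. If $p$ has charge on $I_j$ at a vertex $z$, then $p\in\cS_j(z)$. So the total charge at a vertex is at most $a_2$.

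\emph{Fast flux.} Let $G_I(y)$ be the fraction of an interval $I$ that lies in rows $\le y$. A step of phase $j<k$ sends the signed flux $(G_{I_j}(y)-G_{I_{j+1}}(y))/s_j$ from row $y$ to row $y+1$. It is nonnegative if $I_{j+1}$ is above $I_j$, and nonpositive otherwise. Let $\Phi_j(y,t)$ be the sum of these fluxes over all requests in a non-final phase $j$. Only members of $\cS_{j+1}(y,t)$ contribute. A request contributes to the difference between rows $y-1$ and $y$ only if $y\in I_j$ or $y\in I_{j+1}$. Hence
\[
|\Phi_j|\le Ka_1,\qquad|\Phi_j(y,t)-\Phi_j(y-1,t)|\le2a_1/s_j.
\]
Put $\Phi_{>j}=\sum_{i>j}\Phi_i$. It does not change in time during a phase $j$. Decisions due at the same time are made in order of decreasing $j$, and the rule is this: \emph{$I_{j+1}$ is shifted down if $\Phi_{>j}\ge0$ in row $y_p$, and up otherwise.}

We claim that $|\Phi_{>j}|\le(K+12)a_1$, by downward induction on $j$. A request contributing to $\Phi_j$ in row $y$ has $|y-y_p|\le3s_{j+1}$. Over this distance $\Phi_{>j}$ varies by at most $12a_1$. So if $|\Phi_{>j}(y,t)|>12a_1$, then all contributions to $\Phi_j(y,t)$ have the opposite sign, and the bound is preserved. Otherwise the new sum has absolute value at most $12a_1+Ka_1$.

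\emph{The drift.} Let $\Lambda=4(a_2+(K+12)a_1)$, and let $F(z)$ be $\Lambda$ plus the total charge at $z$. Each packet drifts, as defined below, until it is \emph{released} at the start of a uniformly random step of its last phase. Let $\pi_p(\cdot,t)$ be the distribution of its row at time $t$ if it has not been released earlier. The expected number of packets released at $(y,t)$ is
\[
r(y,t)=\sum_p\pi_p(y,t)/s_{k},
\]
where the sum is over the requests in their last phase and $k$ is the level of $p$. For each of them add the \emph{slow flux}
\[
\Bigl(G_{I_k}(y)-\sum_{y'\le y}\pi_p(y',t)\Bigr)\Big/s_k,
\]
which carries the charge being removed from $I_k$ to the place where the packet is released. Both of these terms of $p$ vanish unless $p\in\cS_k(y,t)$. So $r\le a_2$, and the total slow flux has absolute value at most $a_2$.

Let $J$ be $\Lambda/4$ plus the total fast and slow flux. Then $0\le J\le\Lambda/2$ and $F-r\ge3\Lambda/4$. By construction,
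\[
F(y,t+1)=F(y,t)-r(y,t)-J(y,t)+J(y-1,t)+\#\{p\in\cS:z_p=(y,t+1)\}.
\]
An unreleased packet at $z$ moves north with probability $J(z)/(F(z)-r(z))\le2/3$, and east otherwise. The expected number of drifting packets then evolves like $F$: subtract $r$, apply these transition probabilities, and add the new requests. It starts below $F$, so it stays below $F\le\Lambda+a_2$.

\emph{After release.} The packet moves north to the row of its target and then east to the target. This is possible. It is released at age less than $3s_k$, the target is at least $3s_k$ rows above $y_p$, and the time offset of the target exceeds its row offset by at least $3s_k$. Every vertex $z$ on this part of the walk satisfies $p\in\cS_k(z)$.

The northward leg visits $z$ only if the packet is released on the northward line through $z$. The drift spends at most $3$ steps on that line in expectation, so this has probability at most $3/s_k$. The eastward leg uses a given row with probability at most $1/s_k$. So the released packets add at most $4a_2$ to the expected load.
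\end{proof}

Apply~\eqref{eq:walk} with $f=w_{b_p}$ to these walks and sum over $p\in\cS$. This gives
\[
\delta\,\E|\cS|\le\E\sum_{p\in\cS}W_p\le V+O(a_2+Ka_1)X.
\]
We have $a_2+Ka_1=O(\kappa\log n/\sqrt{\log\log n})=O(\kappa\rho/R)$. With Lemma~\ref{lem:select} we conclude that
\begin{equation}\label{eq:prom}
\E\,\mu(\text{promising requests})=O(R\,V+\kappa\rho X).
\end{equation}

\subsection{Blocked Requests}\label{sec:blocked}

\begin{lemma}\label{lem:blocked}
For each level $k\ge11$,
\[
\E\,\mu(\text{blocked requests of level }k)=O(\kappa)\Bigl(\frac{\log K}{\log R}\,\Psi_k+K^{27}(\Psi_k-\Psi_{k+4})\Bigr).
\]
\end{lemma}

Fix $k$. In this subsection all requests have level $k$, and we write
\[
s=s_k\ge K^{11},\qquad S=K^4s,\qquad P=K^9,\qquad\tx=A_kx^k.
\]
Lengths lie in $[s,Ks)$. The function $A_kv^k_b$ is nonnegative and equals $1$ in rows $\ge b$, and $\nabla_iA_kv_b^k\le\tx$. By~\eqref{eq:walk}, every online walk from the origin of a blocked request $p$ satisfies
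\begin{equation}\label{eq:blocked}
\E_{t_p}\bigl[\mathbf 1(\text{the walk reaches row }b_p)-\text{its cost under }\tx\bigr]\le\delta.
\end{equation}
Define
\[
\loss=A_{k+4}x^k-\max_bN(\nabla A_{k+4}v^k_b).
\]
By convexity $\loss\ge0$. The function $v_b^{k+4}$ is obtained from $A_{k+4}v_b^k$ by further averaging, so
\begin{equation}\label{eq:loss}
\E\sum_z\loss(z)\le\Psi_k-\Psi_{k+4}.
\end{equation}

Fix a vertex $z_0$ with time $t_0$, and let $Q=z_0+D_{k+4}$, a square of side $S$. Let $Q'$ and $Q''$ be the concentric squares obtained by removing margins of width $10K^3s$ and $20K^3s$. We will bound the weight of the blocked requests that originate in $Q''$, and then average over $z_0$.

\paragraph{The prices in $Q$ have one direction.} Let $b$ attain the maximum in the definition of $\loss(z_0)$. If the maximum is positive, let $v=v_b^k$ and let $\nu$ be the unit vector in the direction of $A_{k+4}\nabla v(z_0)$. Otherwise let $v=0$ and $\nu=(1,1)/\sqrt2$. These choices are known at time $t_0$. Put $\xi=(1,1)+\nu$ and $\theta=\ip\nu\xi=1+\nu_0+\nu_1$. In both cases $0<\theta<3$, and the maximum equals $\ip{A_{k+4}\nabla v(z_0)}\xi$.

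For $z\in Q$ put $g=\nabla v(z)$, $\lambda=\ip g\nu$ and $\varepsilon=x^k(z)-\ip g\xi$. Since $x^k\ge N(g)$, we have $\varepsilon\ge|g|-\lambda\ge0$. The sum $Z=\sum_{z\in Q}\varepsilon(z)$ satisfies $\E_{t_0}Z=S^2\loss(z_0)$. As $|g|\le3/s$,
\[
|g-\lambda\nu|=\sqrt{|g|^2-\lambda^2}\le\sqrt{6\varepsilon/s}\le\frac1{Ps}+2P\varepsilon .
\]
It follows that $x^k=\theta\lambda+O(1/(Ps)+P\varepsilon)$ in $Q$.

Now apply $A_k$. Let $f=A_kv$ and $\tilde\lambda=A_k\lambda$, and consider the martingale
\[
M_t=\frac1P+\frac Ps\,\E_tZ\qquad(t\ge t_0).
\]
If $z=(y,t)$ and $z+D_k\subseteq Q$, then $A_k\varepsilon(z)\le\E_tZ/s^2$. So at such $z$ we have $|\tilde\lambda|\le3/s$ and
\begin{equation}\label{eq:flat}
\nabla_if=\nu_i\tilde\lambda+O(M_t/s),\qquad
\partial f=(\nu_1-\nu_0)\tilde\lambda+O(M_t/s),\qquad
\tx=\theta\tilde\lambda+O(M_t/s).
\end{equation}
For the middle equation we used $\nabla_1f-\nabla_0f=\partial f+\nabla_0\partial f$, and the fact that second differences of $f$ are $O(1/s^2)=O(M_t/s)$.

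Call a time $t\ge t_0$ \emph{calm} if $M_t\le2/P$. Let $\mathcal B$ be the event that some time is not calm. By Doob's inequality,
\begin{equation}\label{eq:bad}
\Pr[\mathcal B]\le P^2S^2\,\E[\loss(z_0)]/s.
\end{equation}
We show that the blocked requests originating in $Q''$ have expected weight at most
\begin{equation}\label{eq:box}
O(\kappa)\cdot\E\Bigl[\frac{\log K}{\log R}\sum_{Q}\tx+K\sum_{Q\setminus Q''}\tx+K^9s\,\mathbf 1_{\mathcal B}\Bigr].
\end{equation}
There are two cases. Which one holds is known at time $t_0$, and we condition on the input up to that time.

\paragraph{Case 1: $|\nu_1-\nu_0|\le K^{-2}$.} Here the prices hardly depend on the row. Since $\theta>0$, both coordinates of $\nu$ are at least $1/2$. With $\gamma=\theta/\nu_1\in(0,5]$, equation~\eqref{eq:flat} gives
\[
\tx=\gamma\nabla_1f+O(M_t/s),\qquad|\partial f|=O(K^{-2}+M_t)/s.
\]
Suppose a packet starts in $Q''$ at a calm time $t$ and moves north until a stopping time $t'\le t+Ks$. Let $y'$ be any row within $Ks$ of its start. By optional stopping for $f$ and $M$, its expected cost under $\tx$ is
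\begin{align}
\gamma\,\E_t[f(\text{end})-f(\text{start})]+O(1/K)
&=\gamma\,\E_t[f(y',t')-f(y',t)]+O(1/K)\notag\\
&\le5\,\E_t\sum_{t\le r<t'}\tx(y',r)+O(1/K).\label{eq:row}
\end{align}
The last step uses $\nabla_0f\le\tx$.

By~\eqref{eq:sparse}, all requests originating in $Q$ have weight $O(\kappa K^8s)$. So those that arrive at a time that is not calm are covered by the last term of~\eqref{eq:box}. Partition the remaining blocked requests in $Q''$ in two ways: by origin, into strips of $Ks$ rows, and by length, into $\lceil\log_RK\rceil$ classes $[\ell,R\ell)$ with $\ell=R^is$. Fix a strip and a class.

The \emph{deadline} of $p$ is $t_p+\ell_p$, rounded up to a multiple of $\ell$. Consider the following online process, which holds at most one request and moves it north until it is delivered. An arriving request is \emph{admitted} if nothing is held, or if its deadline is strictly earlier than that of the held request, which then gives up. When the deadline of the held request is reached, a \emph{round} ends and nothing is held. Arrivals at that time belong to the next round.

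Let $Y$ be the number of rounds. Each round delivers a packet. It admits at most $R+1$ requests, because their deadlines are distinct multiples of $\ell$ in an interval of length $(R+1)\ell$. The admitted packets move during disjoint periods. Sum~\eqref{eq:blocked} and~\eqref{eq:row} over them. For every row $y'$ of the strip we get
\[
\E Y\le(R+1)\bigl(\delta+O(1/K)\bigr)\E Y+5\,\E\sum_{r:(y',r)\in Q}\tx(y',r).
\]
The coefficient of $\E Y$ on the right is at most $1/2$. Averaging over $y'$ shows that $Ks\cdot\E Y\le10\,\E\sum\tx$, where the sum is over the rows of the strip within $Q$.

A request that arrives during a round ending at time $r$ has deadline at least $r$. Thus $t_p<r$ and $t_p+\ell_p>r-\ell$, while $\ell_p\ge\ell$. So each of its paths in the packing is under way at time $r-\ell$ or at time $r-1$, in one of $2Ks$ fixed rows. Hence the requests of one round have weight at most $4\kappa Ks$. Summing over rounds, strips and classes gives the first term of~\eqref{eq:box}.

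\paragraph{Case 2: $|\nu_1-\nu_0|>K^{-2}$.} Here the prices travel at a known speed, which makes them predictable. Let $u=\nu_0/(\nu_0-\nu_1)$ and $\alpha=\theta/(\nu_1-\nu_0)$. Then $|u|\le K^2$ and $|\alpha|\le3K^2$, and~\eqref{eq:flat} gives
\begin{equation}\label{eq:move}
\nabla_0f+u\,\partial f=O(K^2M_t/s),\qquad\tx=\alpha\,\partial f+O(K^2M_t/s).
\end{equation}
Let $\tau=2Ks$ and $d=(\lfloor u\tau\rfloor,\tau)$. Let $\psi=s\tx$, so that $0\le\psi\le8$. We claim that if $z+d\in Q'$ and the time $t$ of $z$ is calm, then
\begin{equation}\label{eq:transport}
\E_t\psi(z+d)=\psi(z)+O(1/K).
\end{equation}
Extend $f$ to real $y$ by linear interpolation. Its second differences are $O(1/s^2)$, so
\[
\E_tf(y+u,t+1)-f(y,t)=(\nabla_0f+u\,\partial f)(\lfloor y\rfloor,t)+O(K^4/s^2).
\]
Sum this over $\tau$ steps and use~\eqref{eq:move}. We obtain
\[
\E_tf(z+d)-f(z)=O(K^3M_t+K^5/s)=O(K^{-6}),
\]
and the same holds with $z$ shifted up by $s/K^3$ rows. Moreover,
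\[
s\,\partial f(y,t)=K^3\bigl(f(y+s/K^3,t)-f(y,t)\bigr)+O(K^{-3}).
\]
Therefore $s\,\E_t\partial f(z+d)-s\,\partial f(z)=O(K^{-3})$. Multiplying by $\alpha$ and using~\eqref{eq:move} proves~\eqref{eq:transport}.

For $z=(y,t)\in Q'$, let $\Delta(z)=\max_{t-\tau\le r\le t}|\E_r\psi(z)-\psi(z)|$. Doob's $L^2$ inequality, followed by~\eqref{eq:transport} applied at $z-d$, gives
\begin{align*}
\E\Delta(z)^2&\le16\,\E\bigl[\psi(z)^2-(\E_{t-\tau}\psi(z))^2\bigr]\\
&\le16\,\E\bigl[\psi(z)^2-\psi(z-d)^2+O(1/K)\,\psi(z-d)+64\cdot\mathbf 1_{\mathcal B}\bigr].
\end{align*}
Sum over $Q'$. The term $\psi(z)^2$ cancels whenever $z+d\in Q'$, and in particular for all $z\in Q''$. Thus
\begin{equation}\label{eq:var}
\E\sum_{Q'}\Delta^2=O(1)\cdot\E\Bigl[\sum_{Q\setminus Q''}\psi+\frac1K\sum_Q\psi+S^2\,\mathbf 1_{\mathcal B}\Bigr].
\end{equation}

Next shorten the paths of the packing as in~\cite{EMR}. Follow each path until the next time divisible by $Ks$, and from there go straight north. The northward parts that start at one such time use each vertex with weight at most $\kappa$, and they end before the next such time. So the shortened paths have load at most $2\kappa$ and at most $\tau$ steps each. Those that start in $Q''$ stay in $Q'$.

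Let $p$ be blocked and originate in $Q''$. Inequality~\eqref{eq:blocked} holds for every fixed path to row $b_p$ simultaneously. So it holds for each shortened path of $p$, with $\Gamma$ the set of vertices it leaves:
\[
\frac12\le\frac1s\sum_{z\in\Gamma}\E_{t_p}\psi(z)\le\frac1s\sum_{z\in\Gamma}\bigl(\psi(z)+\Delta(z)\bigr)\le\frac14+\frac1s\sum_{z\in\Gamma}\bigl(\psi(z)+8K\Delta(z)^2\bigr).
\]
Here we used $\Delta\le1/(8K)+8K\Delta^2$. Hence the blocked requests in $Q''$ have weight at most $(8\kappa/s)\sum_{Q'}(\psi+8K\Delta^2)$. Together with~\eqref{eq:var}, this gives~\eqref{eq:box}.

\begin{proof}[Proof of Lemma~\ref{lem:blocked}]
Sum~\eqref{eq:box} over all $z_0$. A given vertex lies in $Q$ for $S^2$ choices of $z_0$, in $Q''$ for at least $S^2/2$ choices, and in $Q\setminus Q''$ for $O(S^2/K)$ choices. Also $\E\sum_z\tx(z)=\Psi_k$. By~\eqref{eq:bad} and~\eqref{eq:loss}, the last terms of~\eqref{eq:box} sum to $O(\kappa)K^{27}S^2(\Psi_k-\Psi_{k+4})$. Divide by $S^2/2$.
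\end{proof}

\subsection{Putting Things Together}\label{sec:together}

\begin{proof}[Proof of Lemma~\ref{lem:dual}]
Sum Lemma~\ref{lem:blocked} over the at most $L$ levels. By~\eqref{eq:psi} the second terms telescope, and the blocked requests have expected weight
\[
O(\kappa X)\bigl(\log n/\log R+K^{27}\bigr)=O(\kappa\rho X).
\]
Add~\eqref{eq:prom}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix an optimal fractional routing in the space-time grid.

\emph{Near requests.} All extracted packets are delivered. By Lemma~\ref{lem:init}, the algorithm loses a factor $O(\sqrt{q_0K^{11}}\cdot\log\log n)=O(\log^{0.7}n)$ on the near requests.

\emph{Far requests.} In expectation, a $1/32$ fraction of the far throughput originates in SW blocks of served windows. Scale these paths by $1/(16\sqrt q)$. Lemma~\ref{lem:init} holds for every threshold $b$. So in each block we can reassign the scaled paths to extracted packets whose destinations are no farther, giving each packet weight at most $1$.

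Project each path onto the tiles until it meets the tile row of its packet's destination, and add one step north. A far path that meets a tile crosses its boundary, whose total capacity is $16qc$. So the projected paths form a $\kappa$-packing for $\kappa=c\sqrt q$. Since $\kappa/U=4/\sqrt q$, Theorem~\ref{thm:frac} shows that the fractional gain is smaller than the optimal far throughput by a factor of at most
\[
O\bigl(\sqrt q\,(R+\rho/\sqrt q)\bigr)=O(\rho).
\]

It remains to bound the loss in Step~3. If that step is ignored, then the packets move independently, and the expected number delivered is the fractional gain. The expected number leaving a tile is at most $2U=qc/2$, also after the window ends. By the Chernoff bound, the probability that $2qc$ packets other than a given one leave a given tile is at most $(e/4)^{2qc}\le n^{-4}$. A packet visits at most $2n$ tiles. So, conditioned on its own path, it survives Step~3 with probability at least $1/2$.
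\end{proof}

\section{Lower Bounds}\label{sec:lower}

In this section $B=\Theta(c)$. By Yao's principle it suffices to consider a deterministic algorithm on a random input.

\begin{proof}[Proof of Theorem~\ref{thm:nonpre}]
Let $\ell_j=2^{j+1}-1$. A \emph{batch of order $j$} at time $t$ consists of $c$ requests of length $\ell_j$ at each of the first $\lfloor n/2\rfloor$ nodes. If $j\ge1$, then independently with probability $1/2$ the batch \emph{splits}. This means that two batches of order $j-1$ follow, at times $t+1$ and $t+1+\ell_{j-1}$. The input starts with one batch of order $h=\lfloor\log n\rfloor-3$.

The expected number of batches of each order is $1$. The batches that do not split have disjoint periods $[t,t+\ell_j)$, so all of them can be delivered without any storing. Hence the expected optimum is $\Omega(cnh)$.

The possible batches form a complete binary tree. Let $\alpha_v$ be the expected number of packets accepted from batch $v$, given that $v$ appears. Fix a root-to-leaf branch and condition on all its batches appearing. This does not change $\alpha_v$ for $v$ on the branch, because the algorithm decides on $v$ before it can learn whether $v$ splits. When the leaf appears, all packets accepted along the branch are still in the network. So the $\alpha_v$ on the branch sum to at most $n(B+c)$. Averaging over the branches gives $\sum_v2^{-\mathrm{depth}(v)}\alpha_v\le n(B+c)$. The left side is the expected throughput.
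\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $W_k=(2D)^k$, where $D=\Theta(\log n/\log\log n)$ is the largest integer with $2W_D<n-1$. All packets have destination $n-1$.

A \emph{$0$-gadget}, or \emph{site}, at $(y,t)$ consists of $\min\{B,c\}$ requests at node $y$ at time $t$. A \emph{$k$-gadget} at $(y,t)$ has two \emph{rounds}, starting at times $t$ and $t+W_{k-1}$. Each round draws an independent uniform shift $\phi\in[0,2W_{k-1})$ and places $(k-1)$-gadgets at the nodes $y+\phi+2iW_{k-1}$ for $0\le i<D$. The input is one $D$-gadget at $(0,0)$. A $k$-gadget has $W_k$ sites, which lie within $1.1W_k$ nodes and $W_k/8$ steps of its position. No packet can reach the destination before the last site has appeared.

\emph{The optimum.} The positions of two distinct $k$-gadgets differ by at least $W_k/2$ in node or in time. So a square of side $s\in[W_{k-1},W_k)$ meets $O(1)$ $k$-gadgets, and $O(s/W_{k-1})$ children of each. It therefore contains $O(s)$ sites.

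Consider the maximum flow from the sites to the time step after the last site. Packets present at that time can all be delivered by greedy forwarding. Take a connected component of the source side of a cut, and suppose it meets $i$ columns and $j$ rows of the space-time grid. It has at least $i+j$ outgoing edges and contains $O(i+j)$ sites. So every cut has capacity $\Omega(cW_D)$, and the optimum is $\Omega(cW_D)$.

\emph{The algorithm.} We may assume that it is nonpreemptive. Indeed, a vertex can always pass on all packets that enter it. So we can simulate any algorithm while accepting as many new packets as fit and sending at least as many packets on every edge. With one destination, this does not reduce the throughput.

The \emph{core} of a site is its node. The core of a $k$-gadget at $(y,t)$, for $k\ge1$, is the range of nodes $y+[2W_{k-1},W_k-W_{k-1})$. Suppose that a packet is in $y+[2W_{k-1},W_k)$ when a round starts. Its position was fixed before the shift was drawn. So it is in the core of a child of that round with probability at least $(1-2/D)/2$. A packet that is in the core when the gadget starts is in this range at the start of both rounds. By induction, whatever the algorithm does, the expected number of sites of the gadget that this packet meets is at least $(1-2/D)^k\ge1/16$.

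Call a child \emph{good} if it is in the first round and $1\le i\le D-3$. A packet accepted inside a good child is in the above range when the second round starts. So in expectation it meets at least $1/64$ sites of that round. At least a quarter of the children are good. Hence all but a $2^{-\Omega(D)}$ fraction of the sites lie in good children at $D/8$ or more levels. A packet accepted at such a site meets $\Omega(D)$ later sites in expectation. But each site is met by at most $B+c$ older packets. The expected throughput is therefore
\[
O\bigl((B+c)W_D/D\bigr)+2^{-\Omega(D)}cW_D=O(cW_D/D).\qedhere
\]
\end{proof}

\section{Conclusion}

For $B=\Theta(c)$, the best nonpreemptive competitive ratio on the line is $\Theta(\log n)$. With preemption and randomization it lies between $\Omega(\log n/\log\log n)$ and $O(\log n/\log\log\log n)$. The gap comes from the factor $R$ that we pay for committing to promising requests when they arrive, and we expect the lower bound to be the truth. It remains open whether a ratio of $o(\log n)$ can be achieved deterministically, in polynomial time, or for every ratio $B/c$.

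\end{document}
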